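\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=440pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Sp}{\mathbf{S}^{d-1}}
\newcommand{\Hm}{\mathcal{H}^{d-1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title[Thresholding for the full range of mobilities]{De Giorgi's inequality for the thresholding scheme in the full range of mobilities and surface tensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

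\begin{abstract}
We prove the convergence of the multiphase thresholding scheme of Salvador and Esedo\u{g}lu for all positive mobilities and all surface tensions obeying the strict triangle inequality. Previously, both the surface tensions and the inverse mobilities had to be conditionally negative definite metrics. The proof also covers a class of coefficients which depend on the normal. Under the usual energy convergence assumption, the limit satisfies De Giorgi's inequality and the distributional motion law. Without it we obtain a varifold formulation with a defect measure, and an example shows that De Giorgi's inequality can then fail. In this range the scheme need not be a minimizing movements scheme. We use instead a two-step energy and a rigidity property of orbits of period two.
\end{abstract}

\maketitle

\section{Introduction}

The thresholding scheme of Merriman, Bence, and Osher \cite{MBO} computes multiphase mean curvature flow by alternating a convolution with a pointwise minimization. Its main application is grain growth. There, the boundary $\Sigma_{ij}$ between two grains carries a surface tension $\sigma_{ij}$ and a mobility $\mu_{ij}$, both of which may depend on the normal $\nu_{ij}$, and it moves according to
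\begin{equation}\label{eq:mcf}
V_{ij}=-\mu_{ij}H^\sigma_{ij}\quad\text{on }\Sigma_{ij}.
\end{equation}
Here $V_{ij}$ is the normal velocity and $H^\sigma_{ij}$ is the weighted mean curvature, which equals $\sigma_{ij}H_{ij}$ for constant $\sigma_{ij}$. At triple junctions, Herring's balance of forces is imposed. The model requires a triangle inequality for the surface tensions, since otherwise a third phase wets the interface. It places no restriction on the mobilities apart from positivity.

\medskip

For two phases, convergence follows from the comparison principle \cite{Evans,BG,IPS}. The multiphase theory goes back to Esedo\u{g}lu and Otto \cite{EO}, who interpreted thresholding as a minimizing movements scheme. On this basis Laux and Otto \cite{LO16,LO20} proved convergence for $\mu_{ij}=1/\sigma_{ij}$, assuming convergence of the energies as in Luckhaus and Sturzenhecker \cite{LS}. Salvador and Esedo\u{g}lu \cite{SE} then showed that two Gaussians suffice to prescribe constant $\sigma_{ij}$ and $\mu_{ij}$ separately. Laux and Lelmi \cite{LL} proved that, under the same assumption, limits of that scheme satisfy De Giorgi's energy-dissipation inequality. Theirs is the closest earlier result.

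Besides the strict triangle inequality for $\sigma$, the hypotheses of \cite{LL} imply three conditions which do not come from the model:
\begin{enumerate}
\item[(a)] $(\sigma_{ij})$ is negative definite on $(1,\dots,1)^\perp$;
\item[(b)] $(1/\mu_{ij})$ is negative definite on $(1,\dots,1)^\perp$;
\item[(c)] $(1/\mu_{ij})$ satisfies the strict triangle inequality.
\end{enumerate}
Conditions (a) and (b) serve to make the movement limiter a squared distance, and (c) enters the $\Gamma$-convergence of the energies. Already for three phases, (c) excludes one boundary being half as mobile as the other two.

In the present work we remove (a), (b), and (c) without changing the algorithm. It suffices to take one Gaussian wide enough and then the other one narrow enough. In addition to De Giorgi's inequality we obtain \eqref{eq:mcf} in distributional form. We never use that the kernels are Gaussian or radial, so the result extends to anisotropic schemes of the type studied in \cite{EE,EJ,EJZ}. In the plane it covers all smooth even mobilities $\mu_{ij}(\nu)>0$ and all smooth even surface tensions whose stiffnesses $\sigma_{ij}+\sigma_{ij}''$ are positive and satisfy the strict triangle inequality. We know of no earlier convergence result for the dynamics of anisotropic multiphase thresholding. The energy convergence assumption remains, and we show by an example that it cannot be omitted.

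\medskip

Without (a) and (b) there is in general no metric, and the usual energy is not known to decrease. What does decrease is the two-step energy
\[
F^n=\frac1{\sqrt h}\sum_{i,j}\int\chi_i^{n+1}\,K^h_{ij}*\chi_j^n\,dx,
\]
the classical Lyapunov function of symmetric threshold networks \cite{GO,GFP}. Its dissipation vanishes on every orbit of period two, and it controls the motion of an interface only where the comparison functions cross transversally. The main difficulty is therefore to show that the phases have a velocity at all. We measure a phase by the large balls it contains, on the scale $\sqrt h$. An orbit of period two which is touched by such a ball of radius $R$ turns out to be $O(1/R)$-close to a flat interface. This rate is exactly what is needed to let $R\to\infty$ and to conclude that only flat interfaces transport volume.

The argument is modeled on the sliding proof of the Alexandrov--Bakelman--Pucci estimate, cf.\ \cite{Savin}. We organize it by means of a translation invariant measure on blow-ups, an idea of Alberti and M\"uller \cite{AM}. Stability without Fourier positivity, and pointwise triangle inequalities for kernels, were studied by Esedo\u{g}lu and Jacobs \cite{EJ}.

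\medskip

Let us mention some related recent work. Fuchs and Laux \cite{FL} verified energy convergence for mean convex two-phase thresholding. Unconditional convergence to varifold solutions is known for the Allen--Cahn equation \cite{HL}, for a class of Allen--Cahn systems \cite{LT}, and for the two-phase Almgren--Taylor--Wang scheme in dimensions up to seven \cite{DS}. Like our proof of the motion law, \cite{DS} uses a transported iterate as a competitor in place of De Giorgi's interpolation. A phase field method for general mobilities is proposed in \cite{BBM}.

\medskip

The paper is organized as follows. Section \ref{sec:setup} introduces the scheme and the two-step energy, and Section \ref{sec:results} contains the results. The measure on blow-ups is constructed in Section \ref{sec:blowup}. The proofs are given in Section \ref{sec:proofs}, except for some facts on kernels, which are left to the Appendix.

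\section{Setup and the thresholding scheme}\label{sec:setup}

\subsection{The algorithm}

Let $d,N\ge2$ and $\T=\R^d/\mathbf Z^d$. Let $\Delta\subset\R^N$ be the simplex with vertices $e_1,\dots,e_N$. A \emph{partition} is a measurable map with values in $\{e_1,\dots,e_N\}$. A \emph{kernel matrix} is a symmetric matrix $K=(K_{ij})$ of even Schwartz functions on $\R^d$ with $K_{ii}=0$. We write $(K*u)_i=\sum_jK_{ij}*u_j$ and $K^h=h^{-d/2}K(\cdot/\sqrt h)$.

\begin{algorithm}\label{algo}
Given the partition $\chi^n$ of $\T$:
\begin{enumerate}
\item Compute the comparison functions $\psi^n=K^h*\chi^n$.
\item Set $\chi^{n+1}(x)=e_i$, where $i$ minimizes $\psi_i^n(x)$. Ties may be broken in any measurable way.
\end{enumerate}
\end{algorithm}

The surface tensions and mobilities of $K$ are
\begin{equation}\label{eq:coeff}
\sigma_{ij}(\nu)=\int K_{ij}(z)(\nu\cdot z)_+\,dz,\qquad \frac1{\mu_{ij}(\nu)}=2\int_{\nu^\perp}K_{ij}\,d\Hm .
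\end{equation}
Let $G_t(z)=(4\pi t)^{-d/2}e^{-|z|^2/4t}$ and $\gamma>\beta>0$. The scheme of \cite{SE} realizes given constants $\sigma_{ij},\mu_{ij}$ by
\begin{equation}\label{eq:SE}
\begin{gathered}
K_{ij}=a_{ij}G_\gamma+b_{ij}G_\beta,\\
a_{ij}=\frac{\sqrt{\pi\gamma}}{\gamma-\beta}\Big(\sigma_{ij}-\frac\beta{\mu_{ij}}\Big),\qquad b_{ij}=\frac{\sqrt{\pi\beta}}{\gamma-\beta}\Big(\frac\gamma{\mu_{ij}}-\sigma_{ij}\Big).
\end{gathered}
\end{equation}

For distinct $i,k,j$ put $\Theta_{ikj}=K_{ik}+K_{kj}-K_{ij}$. If $v:\R^d\to\Delta$, then eliminating $v_k$ gives
\begin{equation}\label{eq:basic}
(K*v)_k-(K*v)_i=K_{ik}*(2v_i-1)+\sum_{j\ne i,k}\Theta_{ikj}*v_j .
\end{equation}
We call $v:\R^d\to\Delta$ a \emph{response} to $u:\R^d\to\Delta$ if $v\cdot(K*u)=\min_i(K*u)_i$ a.e. For $i\ne j$, $\nu\in\Sp$, and $s\in\R$, the \emph{flat interface} $P^{ij}_{\nu,s}$ equals $e_i$ on $\{z\cdot\nu+s>0\}$ and $e_j$ elsewhere. We abbreviate $P^{ij}_\nu=P^{ij}_{\nu,0}$.

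Our kernels may violate the triangle inequality near the origin, by an amount which is small in $L^1$. In view of \eqref{eq:coeff}, such a perturbation can still change the inverse mobilities by an arbitrarily large amount.

\begin{lemma}\label{lem:kernel}
Let $G$ be a positive multiple of a heat kernel, and write $\|v\|_G=\sum_i\int G|v_i|$. Let $K^0$ be a kernel matrix with $K^0_{ij}\ge G$ and $\Theta^0_{ikj}\ge G$ on $\R^d$ for distinct indices. There is $\eps_0=\eps_0(K^0,G)>0$ such that every kernel matrix $K$ which satisfies, for distinct indices,
\begin{equation}\label{eq:adm}
K_{ij}\ge G\ \text{ on }\R^d,\qquad\Theta_{ikj}\ge G\ \text{ on }\R^d\setminus B_1,\qquad\|K_{ij}-K_{ij}^0\|_{L^1}\le\eps_0
\end{equation}
has the following properties.
\begin{enumerate}
\item The set of minimal components of $\psi=K*P^{ij}_\nu$ is $\{i\}$ on $\{z\cdot\nu>0\}$, $\{j\}$ on $\{z\cdot\nu<0\}$, and $\{i,j\}$ on $\nu^\perp$. On $\nu^\perp$ we have $\nabla(\psi_j-\psi_i)=\nu/\mu_{ij}(\nu)$.
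\item If $u$ and $v$ are responses to each other and $\|v-P_\nu^{ij}\|_G\le7N\eps_0$, then $v_i+v_j=1$ a.e.\ in $B_1$.
\item Let $k\neq l$, $\nu_0\in\Sp$, and $p_i=\frac12\int_{\{z\cdot\nu_0>0\}}(K_{il}-K_{ik})\,z\,dz$. Then $(p_i-p_j)\cdot\nu\le\sigma_{ij}(\nu)$ for $i\ne j$ and $\nu\in\Sp$. Equality holds exactly if $(i,j,\nu)$ is $(k,l,\nu_0)$ or $(l,k,-\nu_0)$.
\end{enumerate}
\end{lemma}

We call $K$ \emph{admissible} if \eqref{eq:adm} holds for some such $K^0$ and $G$. In the next lemma, all coefficients are symmetric in $i,j$.

\begin{lemma}\label{lem:range}
\begin{enumerate}
\item Let the constants $\sigma_{ij}>0$ satisfy the strict triangle inequality, let $\mu_{ij}>0$ be arbitrary, and let $\gamma\ge\max\sigma_{ij}\mu_{ij}$. Then \eqref{eq:SE} is admissible for all sufficiently small $\beta$. It is also admissible whenever the $a_{ij}>0$ satisfy the strict triangle inequality and the $b_{ij}\ge0$ satisfy the triangle inequality.
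\item Let $\alpha_{ij},\kappa_{ij}$ be smooth, even, positive functions on $\Sp$, and let $(\alpha_{ij}(\theta))$ satisfy the strict triangle inequality for each $\theta$. Then there is an admissible $K$ with
\[
\sigma_{ij}(\nu)=\int_{\Sp}\alpha_{ij}(\theta)(\nu\cdot\theta)_+\,d\theta,\qquad\frac1{\mu_{ij}(\nu)}=2\int_{\Sp\cap\nu^\perp}\kappa_{ij}\,d\mathcal H^{d-2}.
\]
\end{enumerate}
\end{lemma}

By polar coordinates, the mobility of any positive kernel has the form in (2), up to the smoothness of $\kappa_{ij}$. For $d=2$ the formulas say $\sigma_{ij}+\sigma_{ij}''=2\alpha_{ij}$ and $1/\mu_{ij}=4\kappa_{ij}$, after a rotation by a right angle. This gives the planar class described in the introduction.

\begin{remark}
The restrictions in (1) on $\sigma$ and $\beta$ have a concrete reason. For \eqref{eq:SE},
\[
\int K_{ij}=\frac{\sqrt\pi}{\sqrt\gamma+\sqrt\beta}\Big(\sigma_{ij}+\frac{\sqrt{\gamma\beta}}{\mu_{ij}}\Big),
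\]
and on the interface of $P^{ij}_\nu$ one has $\psi_k-\psi_i=\frac12\int\Theta_{ikj}$. Suppose $1/\mu$ violates the triangle inequality for this triple. Then phase $k$ nucleates on a flat interface unless $\sigma$ satisfies the strict inequality for this triple and $\gamma\beta$ is small enough. Wetting was observed numerically in \cite{SE}.
\end{remark}

\subsection{The two-step energy}

For a partition $\chi\in BV(\T)^N$ let $\Omega_i=\{\chi_i=1\}$ and $\Sigma_{ij}=\partial^*\Omega_i\cap\partial^*\Omega_j$. Let $\nu_{ij}$ be the inner normal of $\Omega_i$ on $\Sigma_{ij}$. As in \cite{LL}, sums over $i\ne j$ run over ordered pairs, and
\[
E(\chi)=\sum_{i\ne j}\int_{\Sigma_{ij}}\sigma_{ij}(\nu_{ij})\,d\Hm,\qquad E_h(\chi)=\frac1{\sqrt h}\int_\T\chi\cdot K^h*\chi\,dx .
\]
For fixed $\chi$ one has $E_h(\chi)\to E(\chi)$; we recall the proof in the Appendix. Along the scheme, put
\[
m^n=\min_i\psi^n_i,\qquad F^n=\frac1{\sqrt h}\int_\T m^n\,dx,\qquad g^n=(\chi^{n-1}-\chi^{n+1})\cdot\psi^n .
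\]

\begin{lemma}\label{lem:energy}
We have $F^n\le E_h(\chi^n)$. For $n\ge1$ we have $g^n\ge0$ and $F^{n-1}-F^n=h^{-1/2}\int_\T g^n\,dx$.
\end{lemma}

\begin{proof}
The inequalities hold because $m^n=\chi^{n+1}\cdot\psi^n$ is the minimal component. By the symmetry of $K$, $\int\chi^{n-1}\cdot\psi^n=\int\chi^n\cdot\psi^{n-1}=\int m^{n-1}$, which gives the identity.
\end{proof}

\section{Statement of results}\label{sec:results}

Fix $T>0$ and a partition $\chi^0\in BV(\T)^N$. Put $Q=\T\times[0,T]$ and $\chi^h(t)=\chi^n$ for $t\in[nh,(n+1)h)$.

\begin{theorem}\label{thm:main}
Let $K$ be admissible, for instance any of the kernel matrices in Lemma \ref{lem:range}. Every sequence $h\downarrow0$ has a subsequence along which $\chi^h$ converges in $L^1(Q)^N$ to a partition $\chi\in L^\infty((0,T);BV(\T))^N$. If along this subsequence
\begin{equation}\label{eq:EC}
\limsup_{h\downarrow0}\int_0^TE_h(\chi^h(t))\,dt\le\int_0^TE(\chi(t))\,dt,
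\end{equation}
then $\chi$ is a De Giorgi solution for the coefficients \eqref{eq:coeff}, in the sense of Definition \ref{def:DG}. Moreover, one can take $H^\sigma_{ij}=-V_{ij}/\mu_{ij}(\nu_{ij})$, and for a.e.\ $t\in(0,T)$
\begin{equation}\label{eq:EDI}
E(\chi(t))+\sum_{i\ne j}\int_0^t\!\!\int_{\Sigma_{ij}}\frac{V_{ij}^2}{\mu_{ij}(\nu_{ij})}\,d\Hm ds\le E(\chi^0).
\end{equation}
\end{theorem}

We write $S_{ij}(\nu)=\sigma_{ij}(\nu)\,\mathrm{Id}-\nu\otimes D\sigma_{ij}(\nu)$ and $(\nabla\xi)_{ab}=\partial_b\xi_a$.

\begin{definition}\label{def:DG}
A partition $\chi\in L^1((0,T);BV(\T))^N$ is a \emph{De Giorgi solution} with initial datum $\chi^0$ if there are $H^\sigma_{ij},V_{ij}\in L^2(\Hm|_{\Sigma_{ij}(t)}dt)$ with the following properties.
\begin{enumerate}
\item For all $\xi\in C_c^\infty(\T\times(0,T))^d$,
\[
\sum_{i\ne j}\int_0^T\!\!\int_{\Sigma_{ij}}\big(S_{ij}(\nu_{ij}):\nabla\xi+H^\sigma_{ij}\,\nu_{ij}\cdot\xi\big)\,d\Hm dt=0 .
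\]
\item For all $i$ and all $\zeta\in C_c^\infty(\T\times[0,T))$,
\[
\int_\T\zeta(\cdot,0)\chi_i^0\,dx+\int_Q\partial_t\zeta\,\chi_i\,dxdt+\sum_{j\ne i}\int_0^T\!\!\int_{\Sigma_{ij}}\zeta V_{ij}\,d\Hm dt=0 .
\]
\item With $\mu_{ij}=\mu_{ij}(\nu_{ij})$,
\begin{align*}
&\limsup_{\tau\downarrow0}\frac1\tau\int_{T-\tau}^TE(\chi(t))\,dt\\
&\qquad+\frac12\sum_{i\ne j}\int_0^T\!\!\int_{\Sigma_{ij}}\Big(\frac{V_{ij}^2}{\mu_{ij}}+\mu_{ij}(H_{ij}^\sigma)^2\Big)d\Hm dt\le E(\chi^0).
\end{align*}
\end{enumerate}
\end{definition}

\begin{remark}
For constant coefficients this is \cite[Definition 1]{LL}, with $H^\sigma_{ij}=\sigma_{ij}H_{ij}$. By the last sentence of Lemma \ref{lem:range}(1), Theorem \ref{thm:main} contains \cite[Theorem 1]{LL}. The choice $b_{ij}=0$ gives the scheme of \cite{EO}, so condition (a) can also be removed from the convergence result of \cite{LO16}.
\end{remark}

Theorem \ref{thm:main} follows from a statement which does not use \eqref{eq:EC}. As in \cite{HL}, the phases are coupled to oriented varifolds. A function on $Q$ is also regarded as a function on $\Sp\times Q$.

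\begin{proposition}\label{prop:var}
Let $K$ be admissible. Along a subsequence, $\chi^h\to\chi$ as in Theorem \ref{thm:main}, and the following objects exist:
\begin{itemize}
\item finite measures $\lambda_{ij}\ge0$ on $\Sp\times Q$ and functions $V_{ij}\in L^2(\lambda_{ij})$, where $(\lambda_{ji},-V_{ji})$ is the image of $(\lambda_{ij},V_{ij})$ under $\nu\mapsto-\nu$;
\item a finite measure $\rho\ge0$ on $Q$, and $\mathsf S\in L^\infty(\rho)^{d\times d}$, $\mathsf f\in L^2(\rho)^d$.
\end{itemize}
They have the following properties.
\begin{enumerate}
\item The measures $h^{-1/2}m^n\,dxdt$, $n=\lfloor t/h\rfloor$, converge weakly to the measure $\omega$ given by $\int\zeta\,d\omega=\sum_{i\ne j}\int\zeta\sigma_{ij}\,d\lambda_{ij}+\int\zeta\,d\rho$.
\item For $\xi\in C^\infty(Q)^d$ and $\zeta\in C_c^\infty(\T\times[0,T))$,
\begin{align}
-\int_Q\chi_i\nabla\cdot\xi\,dxdt&=\sum_{j\ne i}\int\xi\cdot\nu\,d\lambda_{ij},\label{eq:space}\\
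-\int_\T\zeta(\cdot,0)\chi_i^0\,dx-\int_Q\partial_t\zeta\,\chi_i\,dxdt&=\sum_{j\ne i}\int\zeta V_{ij}\,d\lambda_{ij}.\label{eq:time}
\end{align}
\item For $\xi\in C^\infty(Q)^d$,
\[
\sum_{i\ne j}\int\Big(S_{ij}:\nabla\xi-\frac{V_{ij}}{\mu_{ij}}\,\nu\cdot\xi\Big)d\lambda_{ij}=\int(\mathsf f\cdot\xi-\mathsf S:\nabla\xi)\,d\rho .
\]
\item The time marginal of $\omega$ has a density $\mathcal E$, and for some $c=c(K)>0$ and a.e.\ $t_0$
\[
\mathcal E(t_0)+\sum_{i\ne j}\int_{\{t<t_0\}}\frac{V_{ij}^2}{\mu_{ij}}\,d\lambda_{ij}+c\int_{\{t<t_0\}}|\mathsf f|^2d\rho\le E(\chi^0).
\]
\end{enumerate}
\end{proposition}

We do not know whether the defect $\rho$ always vanishes. Even if it does, \eqref{eq:EC} cannot be removed from Theorem \ref{thm:main}, nor from \cite[Theorem 1]{LL}. Colliding interfaces can trap a thin layer, which then dictates the speed of the visible interface.

\begin{proposition}\label{prop:ex}
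Let $d\ge2$, $N=4$, and $\sigma_{ij}=1$. There are constant mobilities satisfying \textup{(b)} and \textup{(c)}, a time $T$, and a partition $\chi^0$ whose interfaces are three concentric spheres, with the following property. For the kernels \eqref{eq:SE} with $\gamma$ large and $\beta$ small, $\chi^h$ converges in $L^1(Q)^N$ as $h\downarrow0$, and the limit is not a De Giorgi solution.
\end{proposition}

\section{Construction of a measure on blow-ups}\label{sec:blowup}

From now on $K$ is admissible, and we pass to subsequences without relabeling. We write $n=\lfloor t/h\rfloor$ and $\delta\chi=\chi^{n+1}-\chi^{n-1}$, and $\iint$ denotes the integral over $\T\times(2h,T)$ with respect to $dxdt$. Constants $C$ may depend on $K$, $T$, and $E(\chi^0)$. By Lemma \ref{lem:energy},
\begin{equation}\label{eq:apriori}
F^n\le C,\qquad\iint g^n\le Ch^{3/2}.
\end{equation}
We fix $\eta\in C_c^\infty(B_1)$ with $\eta\ge0$ and $\int\eta=1$.

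Let $\X$ be the set of triples $U=(u,v,w)$ of measurable maps $\R^d\to\Delta$ such that $v$ is a response to $u$ and $w$ is a response to $v$. We give it the weak-$*$ topology of $L^\infty$. For $U\in\X$ put
\[
\psi=K*v,\qquad m_U=\min_i\psi_i,\qquad g_U=(u-w)\cdot\psi\ge0 .
\]
Each derivative of $\psi$ is bounded uniformly in $U$ and depends continuously on $U$, locally uniformly in $\R^d$. The same is true of $K*u$. Hence $\X$ is a compact metrizable space, on which the translations $\tau_yU=U(\cdot+y)$ act continuously. The set $\X_0=\{g_U=0\text{ a.e.}\}$ is closed and invariant. On $\X_0$ the maps $u$ and $v$ are responses to each other, so that $(v,u,v)\in\X_0$ as well.

We identify a flat interface $P$ with the triple $(P,P,P)$, and denote the set of these triples by $\Fl$. By Lemma \ref{lem:kernel}(1), $\Fl\subset\X_0$, and $U\in\X_0$ lies in $\Fl$ as soon as $u$ or $v$ is flat. The closure $\overline\Fl$ is the union of $\Fl$ and the \emph{pure} triples $(e_i,e_i,e_i)$. Let $r(U)\in[0,\infty]$ be the largest radius such that $U$ agrees a.e.\ in $B_{r(U)}$ with a pure triple. The sets $\{r<L\}$ are open.

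\begin{lemma}\label{lem:thick}
Let $U\in\X$, and let $u$ be a response to some $u^-$. If $L\ge1$ and $r(U)<L$, then $\int_{B_{CL}}\min_i(K*u^-)_i\ge1/C$.
\end{lemma}

\begin{proof}
Put $c_0=\frac12\int G$. For any $\Delta$-valued map, two distinct components of its convolution with $K$ add up to at least $2c_0$. So a component below $c_0$ is the strict minimum. Choose $L_0$ with $\int_{\R^d\setminus B_{L_0}}K_{ij}<c_0$ for all $i,j$. Suppose the conclusion fails for a large $C$. The Lipschitz function $\min_i(K*u^-)_i$ is then below $c_0$ on $B_{L+2L_0}$. By connectedness, $u=e_i$ there for a single $i$. Then $(K*u)_i<c_0$ on $B_{L+L_0}$, so $v=e_i$ there. Likewise $w=e_i$ on $B_L$, and $r(U)\ge L$.
\end{proof}

For $t\ge2h$ we define the blow-up
\[
U^h(x,t)=(\chi^{n-1},\chi^n,\chi^{n+1})(x+\sqrt h\,\cdot)\in\X .
\]
For a function $\varphi$ on $\X\times Q$ put $\varphi^h(x,t)=\varphi(U^h(x,t),x,t)$, and define the measure $\Lambda_h$ by $\int\varphi\,d\Lambda_h=h^{-1/2}\iint\varphi^h$. Lemma \ref{lem:thick} and Fubini's theorem give
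\begin{equation}\label{eq:tight}
h^{-1/2}\big|\{x:r(U^h(x,t))<L\}\big|\le CL^dF^{n-2}\le CL^d\qquad(L\ge1).
\end{equation}
So $\Lambda_h$ converges vaguely, on the complement of the pure triples, to a measure $\Lambda$ with $\Lambda(\{r<L\})\le CL^d$.

Call $\varphi$ \emph{decaying} if it is continuous and $|\varphi|\le C(1+r)^{-d-1}$. For such functions,
\begin{equation}\label{eq:conv}
h^{-1/2}\iint\varphi^h\to\int\varphi\,d\Lambda .
\end{equation}
Indeed, $\operatorname{sign}(\varphi)(|\varphi|-\eps)_+$ is supported away from the pure triples. The remainder has integral at most $C(\eps L^d+1/L)$ for every $L\ge1$, with respect to both $\Lambda_h$ and $\Lambda$.

Since $\tau_yU^h(x,t)=U^h(x+\sqrt hy,t)$, the measure $\Lambda$ is invariant under $(U,x,t)\mapsto(\tau_yU,x,t)$. By \eqref{eq:apriori}, the continuous function $\int Gg_U$ has $\Lambda_h$-integral $O(h)$. Hence $\Lambda$ is concentrated on $\X_0\times Q$.

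On $\Fl$ the translations act by $\tau_yP^{ij}_{\nu,s}=P^{ij}_{\nu,s+y\cdot\nu}$. By invariance, the restriction of $\Lambda$ to the triples $P^{ij}_{\nu,s}$ has the form
\[
\lambda_{ij}(d\nu\,dx\,dt)\otimes ds .
\]
This defines $\lambda_{ij}$. Note that $P^{ij}_{\nu,s}=P^{ji}_{-\nu,-s}$. Let $\Lambda'$ be the restriction of $\Lambda$ to $(\X\setminus\Fl)\times Q$, which is again invariant. Let $\rho$ be the marginal of $m_U(0)\Lambda'$ on $Q$. Lemma \ref{lem:thick} with $u^-=v$ and invariance give $\int_{\{r<L\}}\zeta\,d\Lambda'\le CL^d\int\zeta\,d\rho$ for $\zeta\ge0$ on $Q$. Summing over dyadic $L$,
\begin{equation}\label{eq:defect}
\int\zeta\,(1+r)^{-d-1}\,d\Lambda'\le C(K)\int\zeta\,d\rho .
\end{equation}

We now state the two main tools. The first is the rigidity of orbits of period two.

\begin{lemma}\label{lem:rigid}
There is $C$ such that the following holds for $R\ge C$. Let $U\in\X_0$ and $k\ne i$ satisfy $\psi_k(0)\le\psi_i(0)$, and assume that the set
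\[
Y_R(U)=\Big\{y\in\overline B_R:\ \int_{B_R(y)}(1-v_i)\le\frac1R\Big\}
\]
is not empty. Then for some $\nu\in\Sp$
\begin{equation}\label{eq:rigid}
\|v-P^{ik}_\nu\|_G+(\psi_i-\psi_k)(0)\le\frac CR .
\end{equation}
Moreover, $|Y_R(U)|\le C/R$ and $\Hm(Y_R(U)\cap\partial B_R)\le C$.
\end{lemma}

The second describes the flux through transversal interfaces. By Lemma \ref{lem:kernel}(1) we can fix $c_1>0$ such that all $P^{ij}_\nu$ belong to the open set
\[
\Nb_{ij}=\big\{U:\ |\nabla(\psi_j-\psi_i)(0)|>c_1,\ \ \psi_l(0)>\max\{\psi_i(0),\psi_j(0)\}+c_1\ \ \forall\,l\ne i,j\big\}.
\]
These sets are disjoint for different unordered pairs, and $r$ is bounded on them. If \eqref{eq:rigid} holds and $R$ is large, then $U\in\Nb_{ik}$. We also have, uniformly in $U$,
\begin{equation}\label{eq:sublevel}
\big|\{y\in B_1:\ \tau_yU\in\Nb_{ij},\ |\psi_j-\psi_i|(y)\le\eps\}\big|\le C\eps .
\end{equation}
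To see this, cover $B_1$ by a bounded number of balls on which $\nabla(\psi_j-\psi_i)$ oscillates by at most $c_1/2$. On each ball that meets the set, $\psi_j-\psi_i$ has slope at least $c_1/2$ in a fixed direction. Finally, we denote the compact set of ties involving phase $i$ by
\[
\mathcal T_i=\big\{U\in\X_0:\ \psi_i(0)=\min_{k\ne i}\psi_k(0)\big\}.
\]

\begin{lemma}\label{lem:flux}
There are finite measures $\Pi_{ij}=\Pi_{ji}$, concentrated on $(\Nb_{ij}\cap\mathcal T_i)\times Q$, and functions $J_{ij}=-J_{ji}\in L^2(\Pi_{ij})$, with the following properties.
\begin{enumerate}
\item The restriction of $\Pi_{ij}$ to $\Fl\times Q$ is the image of $\mu_{ij}\lambda_{ij}$ under $\nu\mapsto P^{ij}_\nu$.
\item For $0\le\varphi\in C(\X\times Q)$,
\[
\liminf_{h\downarrow0}h^{-3/2}\iint\varphi^hg^n\ge\sum_{i\ne j}\int\varphi J_{ij}^2\,d\Pi_{ij}.
\]
\item Let $\mathcal C\subset\X$ be compact with $\mathcal C\cap\mathcal T_i\subset\bigcup_{k\ne i}\Nb_{ik}$, and let $\varphi\in C(\X\times Q)$ vanish for $U\notin\mathcal C$. Then $h^{-1}\iint|\varphi^h\delta\chi_i|$ is bounded, and
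\[
\lim_{h\downarrow0}\frac1{2h}\iint\varphi^h\delta\chi_i=\sum_{k\ne i}\int\varphi J_{ik}\,d\Pi_{ik}.
\]
\end{enumerate}
\end{lemma}

We define $V_{ij}(\nu,x,t)=\mu_{ij}(\nu)J_{ij}(P^{ij}_\nu,x,t)$. Thus on flat triples
\begin{equation}\label{eq:JV}
J_{ij}\Pi_{ij}=V_{ij}\lambda_{ij},\qquad J_{ij}^2\Pi_{ij}=\mu_{ij}^{-1}V_{ij}^2\lambda_{ij}.
\end{equation}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Proposition \ref{prop:var} and identify $\lambda_{ij}$ by a paired calibration, in the spirit of \cite{LM}. The measures $\Hm|_{\Sigma_{kl}(t)}dt$, $k<l$, are mutually singular, so they are carried by disjoint Borel sets $Z_{kl}\subset Q$. Fix $k<l$. On $Z_{kl}$ let $p_i(x,t)$ be the vectors of Lemma \ref{lem:kernel}(3) for $\nu_0=\nu_{kl}(x,t)$. Since \eqref{eq:space} is an identity between measures, we may test it with $p_i\mathbf 1_{Z_{kl}}$. Summing over $i$, we get
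\begin{equation}\label{eq:calib}
\int_0^T\!\!\int_{\Sigma_{kl}}\sigma_{kl}(\nu_{kl})\,d\Hm dt=\sum_{i<j}\int_{Z_{kl}}(p_i-p_j)\cdot\nu\,d\lambda_{ij}\le\sum_{i<j}\int_{Z_{kl}}\sigma_{ij}\,d\lambda_{ij}.
\end{equation}
Summing over $k<l$ gives $\int_0^TE(\chi)\,dt\le\omega(Q)-\rho(Q)$. On the other hand, $F^n\le E_h(\chi^n)$ and \eqref{eq:EC} give $\omega(Q)\le\int_0^TE(\chi)\,dt$.

Hence $\rho=0$, each $\lambda_{ij}$ is carried by $\bigcup Z_{kl}$, and \eqref{eq:calib} is an equality. By the equality case in Lemma \ref{lem:kernel}(3), $\lambda_{ij}$ is concentrated on $\{(x,t)\in Z_{ij},\ \nu=\nu_{ij}(x,t)\}$ for $i<j$. Now \eqref{eq:space} shows
\[
\lambda_{ij}=\delta_{\nu_{ij}}\otimes\Hm|_{\Sigma_{ij}(t)}dt .
\]
So \eqref{eq:time} is Definition \ref{def:DG}(2), and Proposition \ref{prop:var}(3) is Definition \ref{def:DG}(1) with $H_{ij}^\sigma=-V_{ij}/\mu_{ij}$. Proposition \ref{prop:var}(4) becomes \eqref{eq:EDI}. Since $\mu_{ij}(H^\sigma_{ij})^2=V_{ij}^2/\mu_{ij}$, averaging \eqref{eq:EDI} over $(T-\tau,T)$ and letting $\tau\downarrow0$ gives Definition \ref{def:DG}(3).
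\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rigid}]
Let $y\in Y_R(U)$. Write $y=|y|\nu$ with $\nu\in\Sp$, and put $\mathbb H=\{z\cdot\nu>0\}$. If $z\in\mathbb H\setminus B_R(y)$, then $|z|^2\ge2|y|\,z\cdot\nu+R^2-|y|^2$. Distinguishing the cases $|y|\ge R/2$ and $|y|<R/2$, we find $z\cdot\nu\le2|z|^2/R$. In polar coordinates one sees that the integral of $K_{ik}$ over $\{0<z\cdot\nu\le2|z|^2/R\}$ is at most $C/R$. Therefore
\[
\int_{\mathbb H}K_{ik}(1-v_i)\le\frac CR .
\]
As the kernels are even, \eqref{eq:basic} at the origin can be written as
\begin{equation}\label{eq:touch}
(\psi_i-\psi_k)(0)+2\int_{\mathbb H^c}K_{ik}v_i+\sum_{j\ne i,k}\int\Theta_{ikj}v_j=2\int_{\mathbb H}K_{ik}(1-v_i)\le\frac CR .
\end{equation}
Furthermore,
\[
\|v-P_\nu^{ik}\|_G\le2\int_{\mathbb H}G(1-v_i)+2\int_{\mathbb H^c}Gv_i+2\sum_{j\ne i,k}\int Gv_j .
\]
Comparison with $K^0$ gives $\int\Theta_{ikj}v_j\ge\int Gv_j-3\eps_0$. Hence $\|v-P^{ik}_\nu\|_G\le6N\eps_0+C/R$. For large $R$, Lemma \ref{lem:kernel}(2) yields $v_j=0$ in $B_1$ for $j\neq i,k$. Now \eqref{eq:adm} gives $\int\Theta_{ikj}v_j\ge\int Gv_j$ with no error, and \eqref{eq:rigid} follows from \eqref{eq:touch}.

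Next let $\delta=R-|y|$. Since $R^2-|y|^2\ge R\delta$, the set
\[
\{z\in B_1:\ 0<-z\cdot\nu<(\delta-1/R)/2\}
\]
lies in $B_R(y)\cap\mathbb H^c$. Both $v_i$ and $1-v_i$ have integral at most $C/R$ over it, so $\delta\le C/R$. If $y'=|y'|\nu'$ is another point of $Y_R(U)$, then \eqref{eq:rigid} holds for $\nu'$ as well. This gives $|\nu-\nu'|\le C\|P^{ik}_\nu-P^{ik}_{\nu'}\|_G\le C/R$. Thus $Y_R(U)$ is contained in the intersection of the shell $\{R-C/R\le|y|\le R\}$ with a cone of opening $C/R$. Both measure bounds follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:flux}]
\textsc{Step 1}. Construction of $\Pi_{ij}$. Put $q=\psi_j-\psi_i$. For a bounded Borel function $\varphi$ on $\Nb_{ij}\times Q$, extended by zero, set
\[
I\varphi(U,x,t)=\int_{\{q=0\}}\eta(y)\,\varphi(\tau_yU,x,t)\,\frac{d\Hm(y)}{|\nabla q(y)|},\qquad\int\varphi\,d\Pi_{ij}=\int I\varphi\,d\Lambda .
\]
The covering used for \eqref{eq:sublevel} shows that $|I\varphi|\le C\sup|\varphi|\,\mathbf 1_{\{r<C\}}$. So $\Pi_{ij}$ is finite, and it is concentrated on $(\Nb_{ij}\cap\mathcal T_i)\times Q$. By Lemma \ref{lem:kernel}(1),
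\[
I\varphi(P^{ij}_{\nu,s},x,t)=\mu_{ij}(\nu)\,\varphi(P^{ij}_\nu,x,t)\int_{\{y\cdot\nu=-s\}}\eta\,d\Hm,
\]
and $I\varphi$ vanishes on flat interfaces between other pairs of phases. Since $\Fl$ is invariant, integrating in $s$ gives (1).

Let $p^h=(\psi^n_j-\psi^n_i)/\sqrt h$. We claim that for $\varphi\in C_c(\Nb_{ij}\times Q)$ and $\kappa\in C_c(\R)$
\begin{equation}\label{eq:palm}
\frac1h\iint\varphi^h\kappa(p^h)\to\int\kappa\,dp\int\varphi\,d\Pi_{ij}.
\end{equation}
Replace $x$ by $x+\sqrt hy$, average with $\eta(y)\,dy$, and use the coarea formula in $y$. The left-hand side becomes the $\Lambda_h$-integral of
\[
\int\kappa(p)\int_{\{q=\sqrt hp\}}\eta(y)\,\varphi(\tau_yU,x+\sqrt hy,t)\,\frac{d\Hm(y)}{|\nabla q(y)|}\,dp .
\]
We have $|\nabla q|>c_1$ on the support of the integrand, and $q$ depends continuously on $U$ in $C^2_{loc}$. By the implicit function theorem, the inner integral is jointly continuous in $(U,x,t,p,h)$ up to $h=0$. By compactness, the displayed function converges uniformly to $I\varphi\int\kappa$. It vanishes for $r\ge C$, so \eqref{eq:tight} and \eqref{eq:conv} give \eqref{eq:palm}.

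\textsc{Step 2}. Construction of $J_{ij}$. Consider the images of $h^{-1}\delta\chi_i\,dxdt$ under $(x,t)\mapsto(U^h,x,t,p^h)$. By \eqref{eq:palm}, along a subsequence they converge vaguely on $\Nb_{ij}\times Q\times\R$ to $\vartheta\,\Pi_{ij}\otimes dp$, with $|\vartheta|\le1$. Where $U^h\in\Nb_{ij}$, we have
\begin{equation}\label{eq:gap}
g^n\ge\sqrt h\,p^h\delta\chi_i=\sqrt h\,|p^h||\delta\chi_i| .
\end{equation}
Indeed, if $\delta\chi_i=1$, then $i$ is minimal and $g^n=\psi_l^n-\psi_i^n\ge\psi_j^n-\psi_i^n\ge0$ for some $l\ne i$. If $\delta\chi_i=-1$, then $\chi^{n+1}=e_j$ and $g^n=\psi_i^n-\psi_j^n$.

By \eqref{eq:gap} and \eqref{eq:apriori}, $p\vartheta$ is nonnegative and integrable, and the above measures have mass at most $C/L$ on $\Nb_{ij}\times Q\times\{|p|>L\}$. So $J_{ij}=\frac12\int\vartheta\,dp$ is well defined, and the conclusions of (3) hold for $\varphi\in C_c(\Nb_{ij}\times Q)$. Since $|\vartheta|\le1$ and $p\vartheta\ge0$,
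\[
\int p\vartheta\,dp\ge\frac12\Big(\int_0^\infty\vartheta\,dp\Big)^2+\frac12\Big(\int_{-\infty}^0\vartheta\,dp\Big)^2\ge2J_{ij}^2 .
\]
Where $U^h\in\Nb_{ij}$, we have $\delta\chi_j=-\delta\chi_i$ unless $g^n\ge c_1$. The exceptional set has measure $O(h^{3/2})$, so $J_{ji}=-J_{ij}$. Summing \eqref{eq:gap} over the disjoint sets $\Nb_{ij}$, $i<j$, and using lower semicontinuity under vague convergence, we obtain (2).

\textsc{Step 3}. Argument for (3). Choose $\varphi_k\in C_c(\Nb_{ik})$ with $\sum_k\varphi_k=1$ on an open neighborhood $\mathcal O$ of $\mathcal C\cap\mathcal T_i$. Step 2 applies to $\varphi\varphi_k$, which equals $\varphi$ a.e.\ with respect to $\Pi_{ik}$. On the compact set $\mathcal C\setminus\mathcal O$, the continuous function
\[
\int Gg_U+\big|\psi_i(0)-\min_{k\ne i}\psi_k(0)\big|
\]
is bounded below by some $\eps>0$. Where $\delta\chi_i\ne0$, we have $g^n\ge|\psi_i^n-\min_{k\ne i}\psi^n_k|$. Hence $(1-\sum_k\varphi_k^h)\varphi^h\delta\chi_i$ vanishes outside $\{G^h*g^n+g^n\ge\eps\}$. By \eqref{eq:apriori} this set has measure $O(h^{3/2})=o(h)$.
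\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:var}]
\textsc{Step 1}. Energy and dissipation. The function $m_U(0)$ is decaying. At $P^{ij}_{\nu,s}$ it equals $\int_{\{z\cdot\nu>|s|\}}K_{ij}$, whose integral over $s$ is $2\sigma_{ij}(\nu)$. So (1) follows from \eqref{eq:conv}.

Let $\mathcal D$ be the weak limit of $h^{-3/2}g^n\mathbf 1_{\{t>2h\}}dxdt$. By Lemma \ref{lem:flux}(2) and \eqref{eq:JV}, the measure $\mathcal D'$ defined by
\[
\int\zeta\,d\mathcal D'=\int\zeta\,d\mathcal D-\sum_{i\ne j}\int\zeta\,\frac{V_{ij}^2}{\mu_{ij}}\,d\lambda_{ij}
\]
is nonnegative. Lemma \ref{lem:energy} gives $F^n+h^{-3/2}\int_{2h}^t\int_\T g\le E_h(\chi^0)$. Testing with nonnegative functions of $t$, we find that $\mathcal E$ exists and that
\begin{equation}\label{eq:ED}
\mathcal E(t)+\mathcal D(\T\times[0,t))\le E(\chi^0)\quad\text{for a.e. }t .
\end{equation}

\textsc{Step 2}. Compactness. Fix $i$ and a large $R$. Fix a nonincreasing $f\in C^1([0,\infty))$ with $f(0)=1$, $f=0$ on $[1,\infty)$, and $|f'|\le2$. The following function detects whether $B_R$ is contained in phase $i$ at two consecutive steps:
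\[
\Phi(U)=f\Big(R\int_{B_R}(2-u_i-v_i)\Big).
\]
Write $\Phi^n(x)=\Phi(U^h(x,nh))$. Then
\[
\Phi^{n+1}(x)-\Phi^n(x)=A(U^h(x,nh))\int_{B_R}\delta\chi_i(x+\sqrt hy)\,dy,
\]
where
\[
A(U)=-R\int_0^1f'\Big(R\int_{B_R}\big(2-v_i-(1-s)u_i-sw_i\big)\Big)ds\in[0,2R].
\]
Put $W_R(U)=2\int_{B_R}A(\tau_yU)\,dy$. By Fubini's theorem, for smooth $\zeta$,
\begin{equation}\label{eq:transport}
\begin{aligned}
\frac1h\iint|\Phi^{n+1}-\Phi^n|&\le\frac1{2h}\iint W_R^h|\delta\chi_i|,\\
\frac1h\iint\zeta(\Phi^{n+1}-\Phi^n)&=\frac1{2h}\iint\big(\zeta+O(R\sqrt h)\big)W_R^h\,\delta\chi_i .
\end{aligned}
\end{equation}
If $y\in B_R$ and $A(\tau_yU)\ne0$, then $y\in Y_R(U)$. So the continuous function $W_R$ vanishes outside the compact set $\mathcal C=\{Y_R\ne\emptyset\}$. By Lemma \ref{lem:rigid}, $\mathcal C$ satisfies the hypothesis of Lemma \ref{lem:flux}(3). In particular the first line of \eqref{eq:transport} is bounded as $h\downarrow0$.

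The mollification $\tilde\Phi^n(x)=\int\eta(y)\Phi^n(x+\sqrt hy)\,dy$ has gradient $h^{-1/2}\Gamma_R^h$, where
\[
\Gamma_R(U)=-\int\nabla\eta(y)\,\Phi(\tau_yU)\,dy .
\]
This function is continuous and vanishes for $r\ge R+1$. Moreover $\tilde\Phi^n=\Phi^n=\chi^n_i$ wherever $r(U^h)\ge R+1$. By \eqref{eq:tight},
\[
\int_\T|\nabla\tilde\Phi^n|\le C(R),\qquad\int_\T\big(|\tilde\Phi^n-\chi_i^n|+|\Phi^n-\chi_i^n|\big)\le C(R)\sqrt h .
\]
Thus $\tilde\Phi^n$, extended by $\tilde\Phi^2$ for $t<2h$, is bounded in $BV(Q)$. It follows that $\chi^h\to\chi$ in $L^1$ along a subsequence, and that $\chi\in L^\infty((0,T);BV(\T))^N$.

\textsc{Step 3}. Argument for \eqref{eq:time}. We have $\int\sum_k\chi_k^{n+1}G^h*(1-\chi_k^n)\le\int m^n\le C\sqrt h$. Taking $n=0$ and then $n=1$, we see that $\chi^1$ and $\chi^2$ converge to $\chi^0$ in $L^1$. Summation by parts in \eqref{eq:transport} and Lemma \ref{lem:flux}(3) now show that the left-hand side of \eqref{eq:time} equals
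\[
\sum_{k\ne i}\int\zeta\,W_R\,J_{ik}\,d\Pi_{ik}
\]
for every large $R$.

We let $R\to\infty$. On $\mathcal T_i$, Lemma \ref{lem:rigid} gives $0\le W_R\le4R|Y_R|\le C$, uniformly in $R$. If $U\in\mathcal T_i$ and $W_R(U)\ne0$ for arbitrarily large $R$, then $U$ is flat by \eqref{eq:rigid}. For $U=P^{ik}_\nu$ put $a(s)=|B_R\cap\{z\cdot\nu+s<0\}|$. Then $A(P^{ik}_{\nu,s})=-Rf'(2Ra(s))$, and $-a'(s)$ is the area of $B_R\cap\{y\cdot\nu=s\}$. Hence
\[
W_R(P^{ik}_\nu)=\int_{-R}^R\frac d{ds}f(2Ra(s))\,ds=1 .
\]
Dominated convergence and \eqref{eq:JV} give \eqref{eq:time}.

\textsc{Step 4}. Argument for \eqref{eq:space}. By \eqref{eq:conv}, the left-hand side of \eqref{eq:space} equals $\int\xi\cdot\Gamma_R\,d\Lambda$ for every large $R$. The function $s\mapsto\Phi(P^{ik}_{\nu,s})$ increases from $0$ to $1$, so $\int\Gamma_R(P^{ik}_{\nu,s})\,ds=\nu$. On flat interfaces not involving $i$ we have $\Phi=0$. So $\Fl$ contributes exactly the right-hand side of \eqref{eq:space}, and it remains to show that $\int|\Gamma_R|\,d\Lambda'\to0$ as $R\to\infty$.

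Let $\mathcal Z=\{U:\int_{B_R}(2-u_i-v_i)\le1/R\}$. The function $y\mapsto\Phi(\tau_yU)$ is Lipschitz, and for a.e.\ $y$
\[
|\nabla_y\Phi(\tau_yU)|\le2R\,\mathbf 1_{\mathcal Z}(\tau_yU)\int_{\partial B_R}(2-u_i-v_i)(y-z)\,d\Hm(z).
\]
Integrate this with respect to $\eta(y)\,dy\,d\Lambda'$. For each fixed $z$, use the invariance of $\Lambda'$ to replace $U$ by $\tau_zU$. This gives $\int|\Gamma_R|\,d\Lambda'\le\int X_R\,d\Lambda'$, where
\[
X_R(U)=2R\int\eta(y)(2-u_i-v_i)(y)\,\Hm\big(\{z\in\partial B_R:\tau_{y+z}U\in\mathcal Z\}\big)\,dy .
\]
Let $U\in\X_0$. For a.e.\ $y$ with $u_i(y)<1$ there is $k\ne i$ with $\psi_k(y)\le\psi_i(y)$. If the set in braces is not empty, then Lemma \ref{lem:rigid} applies to $\tau_yU$. It shows that this set has area at most $C$, that $\tau_yU\in\Nb_{ik}$, and that $|\psi_k-\psi_i|(y)\le C/R$. By \eqref{eq:sublevel}, such points $y\in B_1$ form a set of measure at most $C/R$. The points with $v_i(y)<1$ are treated in the same way, using the triple $(v,u,v)$. Hence $X_R\le C\mathbf 1_{\{r<C\}}$ on $\X_0$, uniformly in $R$.

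If $X_R(U)\ne0$ for arbitrarily large $R$, then \eqref{eq:rigid} shows that $u$ or $v$ is flat, so $U\in\Fl$. By dominated convergence, $\int X_R\,d\Lambda'\to0$.

\textsc{Step 5}. The first variation. We compute in two ways the limit of
\[
\mathcal L_h(\xi)=-h^{-1/2}\iint\delta\chi\cdot(\xi\cdot\nabla)\psi^n .
\]
The function $m^n$ is Lipschitz, and $\nabla m^n=\sum_i\chi_i^{n+1}\nabla\psi_i^n$ a.e. Therefore
\[
\sum_i\int\chi_i^{n+1}\nabla\cdot(\xi\psi^n_i)=\int\nabla\cdot(\xi m^n)=0,
\]
and the same holds with $n-1$ in place of $n$. It follows that
\begin{align*}
&\int\big(g^n\nabla\cdot\xi-\delta\chi\cdot(\xi\cdot\nabla)\psi^n\big)\,dx
=\sum_i\int\big(\chi_i^{n-1}\nabla\cdot(\xi\psi_i^n)+\chi_i^n\nabla\cdot(\xi\psi_i^{n-1})\big)\,dx\\
&=\sum_{i\ne j}\int_\T\int_{\R^d}\chi_i^{n-1}(x)\chi_j^n(x')\Big[\big(\nabla\cdot\xi(x)+\nabla\cdot\xi(x')\big)K_{ij}(z)\\
&\hspace{16em}+\frac{\xi(x)-\xi(x')}{\sqrt h}\cdot\nabla K_{ij}(z)\Big]dzdx,
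\end{align*}
where $x'=x-\sqrt hz$. Replace $x$ by $x+\sqrt hy$, average with $\eta$, and expand $\xi$. The last expression becomes $\int_\T S^h:\nabla\xi$, up to an error of at most $C(\xi)\sqrt h\int_\T(1+r(U^h))^{-d-1}=O(h)$. Here $S$ is the decaying function
\[
S(U)=\sum_{i\ne j}\int\!\!\int\eta(y)u_i(y)v_j(y-z)\big(2K_{ij}(z)\,\mathrm{Id}+\nabla K_{ij}(z)\otimes z\big)\,dzdy .
\]
Since $D\sigma_{ij}(\nu)=\int_{\{z\cdot\nu>0\}}K_{ij}\,z\,dz$, an integration by parts gives
\[
\int S(P^{ij}_{\nu,s})\,ds=2\int\big(2K_{ij}\,\mathrm{Id}+\nabla K_{ij}\otimes z\big)(\nu\cdot z)_+\,dz=2S_{ij}(\nu).
\]
By \eqref{eq:defect}, the marginal of $S\Lambda'$ on $Q$ is $\mathsf S\rho$ with $|\mathsf S|\le C(K)$. Using \eqref{eq:apriori} and \eqref{eq:conv}, we conclude that
\begin{equation}\label{eq:L}
\mathcal L_h(\xi)\to\mathcal L(\xi):=\sum_{i\ne j}\int S_{ij}:\nabla\xi\,d\lambda_{ij}+\int\mathsf S:\nabla\xi\,d\rho .
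\end{equation}

\textsc{Step 6}. The flat part of $\mathcal L_h$. Fix a metric on $\X$ and put
\[
\varphi_\eps(U)=\int\eta(y)\big(1-\eps^{-1}\operatorname{dist}(\tau_yU,\overline\Fl)\big)_+\,dy\in[0,1].
\]
Then $\varphi_\eps=1$ on $\overline\Fl$, and the supports of $\varphi_\eps$ decrease to $\overline\Fl$ as $\eps\downarrow0$. The set $\overline\Fl\cap\mathcal T_i$ consists of the triples $P_\nu^{ik}$. So Lemma \ref{lem:flux}(3) applies with $\mathcal C=\operatorname{supp}\varphi_\eps$ when $\eps$ is small. Note that $\sqrt h\,\nabla\psi^n(x)$ is the value of $\nabla\psi(0)$ at $U^h(x,t)$. Using $J_{ik}=-J_{ki}$, we get
\[
-h^{-1/2}\iint\varphi_\eps^h\,\delta\chi\cdot(\xi\cdot\nabla)\psi^n\to\sum_{i\ne k}\int\varphi_\eps\,\xi\cdot\nabla(\psi_k-\psi_i)(0)\,J_{ik}\,d\Pi_{ik}.
\]
By Lemma \ref{lem:kernel}(1) and \eqref{eq:JV}, the right-hand side tends to $\sum_{i\ne k}\int\mu_{ik}^{-1}V_{ik}\,\nu\cdot\xi\,d\lambda_{ik}$ as $\eps\downarrow0$. Thus
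\begin{equation}\label{eq:R}
\begin{aligned}
\mathcal R(\xi)&:=\mathcal L(\xi)-\sum_{i\ne j}\int\frac{V_{ij}}{\mu_{ij}}\,\nu\cdot\xi\,d\lambda_{ij}\\
&\phantom{:}=-\lim_{\eps\downarrow0}\lim_{h\downarrow0}h^{-1/2}\iint(1-\varphi_\eps^h)\,\delta\chi\cdot(\xi\cdot\nabla)\psi^n .
\end{aligned}
\end{equation}

\textsc{Step 7}. The remainder. Let $\xi=\zeta e$ with $\zeta\ge0$ smooth and $e\in\Sp$. Let $s\in\R$, and let $h$ be so small that $|s|h\le\sqrt h$. Below, suprema are taken over $B_{\sqrt h}(x)$. We use $\chi^{n-1}(x)$ as a competitor at the point $x+she$:
\begin{align*}
m^n(x+she)&\le\chi^{n-1}(x)\cdot\psi^n(x+she)\\
&\le m^n+g^n+sh\,\chi^{n-1}\cdot\partial_e\psi^n+s^2h^2\sup|\nabla^2\psi^n| .
\end{align*}
Subtract $m^n+sh\,\partial_em^n=m^n+sh\,\chi^{n+1}\cdot\partial_e\psi^n$ from both sides. Multiply by the smooth function $\alpha=\zeta(1-\varphi_\eps^h)\ge0$ and integrate in $x$. On the left-hand side, move the shift and the derivative onto $\alpha$. This gives
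\begin{equation}\label{eq:second}
sh\int\alpha\,\delta\chi\cdot\partial_e\psi^n\le\int\alpha g^n+s^2h^2\int\big(\alpha\sup|\nabla^2\psi^n|+m^n\sup|\nabla^2\alpha|\big).
\end{equation}
After multiplication by $h$, the last integrand is at most $\zeta\Psi_\eps^h+C(\zeta)\sqrt h\,m^n$, where
\[
\Psi_\eps(U)=(1-\varphi_\eps(U))\max_{\overline B_1}|\nabla^2\psi|+m_U(0)\max_{y\in\overline B_1}|\nabla_y^2\varphi_\eps(\tau_yU)| .
\]
The derivatives of $\varphi_\eps(\tau_yU)$ fall on $\eta$. So $\Psi_\eps$ is decaying, with a constant independent of $\eps$. It also vanishes on $\Fl$. By \eqref{eq:defect}, $\int\zeta\Psi_\eps\,d\Lambda\le C(K)\int\zeta\,d\rho$. By Lemma \ref{lem:flux}(2), $\limsup_hh^{-3/2}\iint\alpha g^n\le\int\zeta\,d\mathcal D'$.

Divide \eqref{eq:second} by $h^{3/2}$, integrate in time, and use \eqref{eq:R}. Since $s$ may have either sign, we obtain
\[
|\mathcal R(\zeta e)|\le\frac1s\int\zeta\,d\mathcal D'+C(K)\,s\int\zeta\,d\rho\qquad\text{for all }s>0 .
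\]
Hence $\mathcal R$ is a vector measure. Taking densities with respect to $\rho+\mathcal D'$ and optimizing over rational $s$ pointwise, we find $\mathcal R=\mathsf f\rho$ with $c|\mathsf f|^2\rho\le\mathcal D'$. Together with \eqref{eq:L} this proves (3), and together with \eqref{eq:ED} it proves (4).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
For $M\ge1$ let
\[
\mu_{12}=\mu_{24}=1,\qquad\mu_{23}=\tfrac32,\qquad\mu_{13}=\mu_{34}=\tfrac85,\qquad\mu_{14}=M .
\]
Condition (c) is easily checked. Every metric on four points embeds in $\ell^1$ and is therefore conditionally negative semidefinite \cite{DL}. Applying this to $1/\mu_{ij}-\eps$, $i\neq j$, gives (b). Fix $\gamma,\beta$ such that $a_{ij}$ and $b_{ij}$ satisfy the strict triangle inequality. Then $\Theta_{ikj}\ge cG_\gamma$ on all of $\R^d$.

Identify $\T$ with $[-\frac12,\frac12)^d$. Put $t_*=1/(200(d-1))$, $T=2t_*$, and
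\[
\bar r_i(t)^2=\tfrac1{16}+2(d-1)\mu_{i,i+1}(t_*-t),\qquad i=1,2,3 .
\]
Let $\chi^0$ consist of the phases $1,2,3,4$, from the inside out, separated by the spheres of radii $\bar r_i(0)$. We claim that the limit is given by the spheres of radii $\bar r_i(t)$ for $t<t_*$. For $t>t_*$ we claim that it is phase $1$ in $B_{\bar r_1(t)}$ and phase $4$ outside.

Granting this, Definition \ref{def:DG}(1) forces $H^\sigma_{14}-H_{41}^\sigma=2(d-1)/\bar r_1$ for $t>t_*$. The left-hand side of Definition \ref{def:DG}(3) is then at least $c(d)M$, whereas $E(\chi^0)$ does not depend on $M$. So it suffices to take $M$ large.

We use two standard facts. First, for $r\in[\frac15,\frac13]$ the function $K^h_{ij}*(2\mathbf 1_{B_r}-1)$ on $\R^d$ is radial and decreasing. Expanding the sphere to second order, as in \cite{BG}, one finds at $|x|=r-z$ with $|z|\le Ch$ that
\begin{equation}\label{eq:sphere}
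K^h_{ij}*(2\mathbf 1_{B_r}-1)(x)=\frac z{\mu_{ij}\sqrt h}-\frac{(d-1)\sqrt h}r+O(h).
\end{equation}
Periodization changes this function by $O(e^{-c/h})$. Second, put $\ell=\sqrt{\gamma h\log(1/h)}$. The $G^h_\gamma$-mass outside $B_{k\ell}$ is $h^{k^2/4+o(1)}$, and so is the mass of a ball of radius $\sqrt h$ at distance $k\ell$ from the origin. In particular, sets at distance $(3-o(1))\ell$ contribute $o(h)$ to all convolutions.

\textsc{Step 1}. The radial scheme in $\R^d$. Suppose that at step $n$ the four phases are separated by radii $r_1<r_2<r_3$ in $[\frac15,\frac13]$, with $r_2-r_1\ge3\ell$ and $r_3-r_2\ge\ell$. Points at distance more than $L_0\sqrt h$ from the spheres keep their phase, with $L_0$ as in the proof of Lemma \ref{lem:thick}. Near the spheres, the blow-ups converge uniformly to flat interfaces, since $\ell\gg\sqrt h$. By Lemma \ref{lem:kernel}(1), only $i$ and $i+1$ compete near the $i$-th sphere. There $q_i=\psi_{i+1}-\psi_i$ is radially strictly decreasing. Its zero lies at distance $o(\sqrt h)$ from the sphere, and its slope at the zero is $-(1+o(1))/(\mu_{i,i+1}\sqrt h)$. So the next iterate again consists of four layers.

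We have
\[
q_i=K^h_{i,i+1}*(2\mathbf 1_{B_{r_i}}-1)+\sum_{j>i+1}\Theta^h_{i,i+1,j}*\chi_j-\sum_{j<i}\Theta^h_{i+1,i,j}*\chi_j .
\]
Interactions across phase $2$ are $o(h)$. Those across phase $3$ increase $r_2$ and decrease $r_3$. By \eqref{eq:sphere}, the remaining error in $r_i^2$ is $O(h^{3/2})$ per step. Summing over the steps, we get at time $nh$
\begin{equation}\label{eq:radii}
|r_1^2-\bar r_1^2|\le C\sqrt h,\qquad r_2^2\ge\bar r_2^2-C\sqrt h,\qquad r_3^2\le\bar r_3^2+C\sqrt h .
\end{equation}
As $\bar r_2^2-\bar r_1^2=5(\bar r_3^2-\bar r_2^2)$, this implies $r_2-r_1\ge5(r_3-r_2)-C\sqrt h$.

The induction therefore continues up to the first index $n_1$ with $r_3-r_2<\ell$. For $n\le n_1$ we have $r_3-r_2\ge\ell-o(\sqrt h)$. Hence $r_2-r_1\ge4\ell$, and \eqref{eq:radii} forces $nh<t_*$. As long as $r_3-r_2\ge3\ell$, all bounds in \eqref{eq:radii} are two-sided, so this regime lasts until time $t_*-O(\ell)$. Thus $n_1h\to t_*$, and the radii at step $n_1$ tend to $\frac14$.

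\textsc{Step 2}. Passage to the torus. We show that for $n\le n_1$ the periodic iterate agrees with the radial one outside the shells $\{||x|-r_i|\le\delta_n\}$, and takes only the values $e_i,e_{i+1}$ in the $i$-th shell. Here $\delta_0=0$ and
\[
\delta_{n+1}=(1+o(1))\delta_n+e^{-c/h},
\]
with $o(1)$ uniform in $n$. Since $n\le T/h$, this gives $\delta_n\le h$ for small $h$.

Assume the claim at step $n$. The two sets of comparison functions differ by $o(1)$, so the same phases compete as in Step 1. Near the $i$-th sphere, only the outer half of the $i$-th shell can increase $q_i$, and only the inner half can decrease it. The integral of $K_{i,i+1}$ over any hyperplane is at most $1/(2\mu_{i,i+1})$, and the other shells contribute $o(\delta_n/\sqrt h)$. So $q_i$ changes by at most
\[
\frac{(1+o(1))\delta_n}{\mu_{i,i+1}\sqrt h}+O(e^{-2c/h})
\]
for a suitable $c>0$. Dividing by the slope found in Step 1 gives the claim at step $n+1$. This identifies the limit for $t<t_*$.

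\textsc{Step 3}. The layer of phase $2$ persists. At step $n_1$ put
\[
(s_1,s_2,s_3,s_4)=(r_1-h,\ r_1+h,\ r_2-h,\ r_3+h).
\]
In each further step replace $s_a^2$ by $s_a^2-2(d-1)h+(-1)^aC_0h^{3/2}$. Note that $\bar r_1(T)>0.22$. So, up to time $T$,
\[
s_a=\bar r_1+o(1),\qquad s_2-s_1=O(\sqrt h),\qquad s_3-s_2\ge3\ell,\qquad s_4-s_3\le\tfrac65\ell .
\]
We prove by induction that, for large $C_0$ and small $h$, phase $i$ contains the set $A_i$, where
\[
A_1=\{|x|<s_1\},\qquad A_2=\{s_2<|x|<s_3\},\qquad A_3=\emptyset,\qquad A_4=\{|x|>s_4\}.
\]
If this holds at step $n$, then \eqref{eq:basic} gives for $k\neq i$
\begin{equation}\label{eq:barrier}
\psi^n_k-\psi^n_i\ge K^h_{ik}*(2\mathbf 1_{A_i}-1)+c\sum_{j\ne i,k}G^h_\gamma*\mathbf 1_{A_j}.
\end{equation}
Let $x$ belong to the set $A_i$ of step $n+1$. If its distance from $\partial A_i$ is at least $\sqrt h$, the first term in \eqref{eq:barrier} is bounded below by a positive constant. Otherwise $x$ is near one boundary sphere of $A_i$, and the other one, if there is one, contributes $o(h)$. Let $A_j$ be the set facing $A_i$ across the nearby sphere. Then $\{i,j\}$ is $\{1,2\}$ or $\{2,4\}$, so $\mu_{ij}=1$.

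For $k=j$, monotonicity and \eqref{eq:sphere} show that the first term in \eqref{eq:barrier} is at least $(C_0-C)h>0$. For $k\ne j$ it is at least $-C\sqrt h$. In this case the second term is at least $h^{9/25+o(1)}\gg\sqrt h$, because $A_j$ lies within distance $\frac65\ell+\sqrt h$ of $x$. Hence $\chi^{n+1}(x)=e_i$. This closes the induction and identifies the limit for $t>t_*$.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:kernel}}

Argument for (1). Let $s=x\cdot\nu\ge0$ and $l\ne i$. By \eqref{eq:basic} and evenness,
\[
(\psi_l-\psi_i)(x)=\int_{\{|z\cdot\nu|<s\}}K_{il}+\int_{\{z\cdot\nu>s\}}\Theta_{ilj},
\]
where the second term is absent if $l=j$. The first term is positive for $s>0$. The second is positive for $s\ge1$ by \eqref{eq:adm}. For $s<1$ it is at least $\int_{\{z\cdot\nu>1\}}G-3\eps_0$, which is positive for small $\eps_0$. The case $s\le0$ is symmetric. The formula for the gradient follows by differentiating with $l=j$.

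Argument for (2). Suppose there are counterexamples along a sequence $\eps_0\to0$. Then $K\to K^0$ in $L^1$. We may assume that $\nu$ converges, that $v\to P=P^{ij}_\nu$ in $L^1_{loc}$, and that $u$ converges weakly-$*$ to some $\bar u$. Then $K*v\to K^0*P$ and $K*u\to K^0*\bar u$ locally uniformly. So $\bar u$ is a response to $P$ for $K^0$, and $\bar u=P$ by (1). Again by (1), the components $l\ne i,j$ of $K^0*P$ exceed the minimal one by a positive amount on $\overline B_1$. Eventually the same holds for $K*u$. Then $v_l=0$ in $B_1$, a contradiction.

Argument for (3). We have $(p_k-p_l)\cdot\nu=\int_{\{z\cdot\nu_0>0\}}K_{kl}\,z\cdot\nu\le\sigma_{kl}(\nu)$. As $K_{kl}>0$, equality holds exactly if $\nu=\nu_0$. Now let $\{i,j\}\ne\{k,l\}$. By \eqref{eq:adm}, the function
\[
\tfrac12|K_{il}-K_{jl}|+\tfrac12|K_{ik}-K_{jk}|-K_{ij}
\]
is at most $-G/2$ outside $B_1$. By comparison with $K^0$, its positive part has integral at most $3\eps_0$. Since $\int_{\{z\cdot\nu_0>0\}}K_{ij}|z\cdot\nu|=\sigma_{ij}(\nu)$, we get for small $\eps_0$
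\[
|(p_i-p_j)\cdot\nu|\le\sigma_{ij}(\nu)-\frac14\int_{\R^d\setminus B_1}G\,|z\cdot\nu|+3\eps_0<\sigma_{ij}(\nu).
\]
\qed

\subsection{Proof of Lemma \ref{lem:range}}

Argument for (1). We have $b_{ij}\ge0$. As $\beta\downarrow0$ we have $b_{ij}\to0$ and $a_{ij}\to\sqrt{\pi/\gamma}\,\sigma_{ij}$. Thus $K_{ij}\to K_{ij}^0=\sqrt{\pi/\gamma}\,\sigma_{ij}G_\gamma$ in $L^1$. Moreover $G_\beta\le G_\gamma$ outside $B_1$ for small $\beta$. So \eqref{eq:adm} holds for small $\beta$, with $G$ a fixed small multiple of $G_\gamma$. For the last assertion take $K^0=K$.

Argument for (2). As in \cite{EJZ}, we use two radial profiles with direction-dependent weights. Fix $0\le\phi\in C_c^\infty((1,2))$ with $\phi\neq0$. Put $M_p=\int_0^\infty\phi\,r^pdr$ and $M_p'=\int_0^\infty G_1(r\theta)\,r^pdr$. Choose $\delta>0$ so small that
\[
\alpha'_{ij}=\frac{\alpha_{ij}-\delta M'_d}{M_d},\qquad\kappa'_{ij}=\frac{\kappa_{ij}-\delta M'_{d-2}}{M_{d-2}}
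\]
are positive and $\alpha'$ still satisfies the strict triangle inequality. Fix $\gamma\ge\max\alpha'_{ij}/\kappa'_{ij}$, and put for $i\ne j$
\begin{align*}
K_{ij}(r\theta)=\delta G_1(r\theta)&+\frac{\alpha'_{ij}(\theta)-\beta\kappa'_{ij}(\theta)}{\gamma-\beta}\,\gamma^{\frac{1-d}2}\phi\Big(\frac r{\sqrt\gamma}\Big)\\
&+\frac{\gamma\kappa'_{ij}(\theta)-\alpha'_{ij}(\theta)}{\gamma-\beta}\,\beta^{\frac{1-d}2}\phi\Big(\frac r{\sqrt\beta}\Big).
\end{align*}
Then $\int_0^\infty K_{ij}\,r^ddr=\alpha_{ij}$ and $\int_0^\infty K_{ij}\,r^{d-2}dr=\kappa_{ij}$, so \eqref{eq:coeff} gives the required coefficients. The last summand is nonnegative, is supported in $B_{2\sqrt\beta}$, and has $L^1$-norm $O(\sqrt\beta)$. For small $\beta$, the weights in the second summand are positive and satisfy the triangle inequality. So \eqref{eq:adm} holds for small $\beta$, with $G=\delta G_1$ and with $K^0$ the $L^1$-limit of $K$ as $\beta\downarrow0$. \qed

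\subsection{Consistency}

The following argument is standard, cf.\ \cite{EO,FL}. Fix $i\ne j$. For a set $\Omega\subset\T$ of finite perimeter put
\[
P_h(\Omega)=\frac1{\sqrt h}\int_{\Omega^c}K^h_{ij}*\mathbf 1_\Omega=\frac12\int K_{ij}(z)\,\frac{\|\mathbf 1_\Omega(\cdot+\sqrt hz)-\mathbf 1_\Omega\|_{L^1}}{\sqrt h}\,dz .
\]
The difference quotient is bounded by $\int_{\partial^*\Omega}|z\cdot\nu|\,d\Hm$ and converges to it. Hence $P_h(\Omega)\to\int_{\partial^*\Omega}\sigma_{ij}(\nu)\,d\Hm$. It follows that
\[
\frac1{\sqrt h}\int\chi_iK_{ij}^h*\chi_j=\frac12\big(P_h(\Omega_i)+P_h(\Omega_j)-P_h(\Omega_i\cup\Omega_j)\big)\to\int_{\Sigma_{ij}}\sigma_{ij}(\nu_{ij})\,d\Hm .
\]
Summing over $i\ne j$ gives $E_h(\chi)\to E(\chi)$.

\begin{thebibliography}{99}

\bibitem{AM} G.~Alberti and S.~M\"uller, A new approach to variational problems with multiple scales, \emph{Comm. Pure Appl. Math.} 54 (2001).

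\bibitem{BG} G.~Barles and C.~Georgelin, A simple proof of convergence for an approximation scheme for computing motions by mean curvature, \emph{SIAM J. Numer. Anal.} 32 (1995).

\bibitem{BBM} E.~Bonnetier, E.~Bretin, and S.~Masnou, Approximation of multiphase mean curvature flows with arbitrary nonnegative mobilities, arXiv:2110.01340.

\bibitem{DS} D.~De Gennaro and S.~Stuvard, The Brakke-BV structure of flat flows, arXiv:2610.15511.

\bibitem{DL} M.~Deza and M.~Laurent, \emph{Geometry of Cuts and Metrics}, Springer, 1997.

\bibitem{EE} M.~Elsey and S.~Esedo\u{g}lu, Threshold dynamics for anisotropic surface energies, \emph{Math. Comp.} 87 (2018).

\bibitem{EJ} S.~Esedo\u{g}lu and M.~Jacobs, Convolution kernels and stability of threshold dynamics methods, \emph{SIAM J. Numer. Anal.} 55 (2017).

\bibitem{EJZ} S.~Esedo\u{g}lu, M.~Jacobs, and P.~Zhang, Kernels with prescribed surface tension \& mobility for threshold dynamics schemes, \emph{J. Comput. Phys.} 337 (2017).

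\bibitem{EO} S.~Esedo\u{g}lu and F.~Otto, Threshold dynamics for networks with arbitrary surface tensions, \emph{Comm. Pure Appl. Math.} 68 (2015).

\bibitem{Evans} L.~C.~Evans, Convergence of an algorithm for mean curvature motion, \emph{Indiana Univ. Math. J.} 42 (1993).

\bibitem{FL} J.~Fuchs and T.~Laux, Strong convergence of the thresholding scheme for the mean curvature flow of mean convex sets, arXiv:2201.00413.

\bibitem{GFP} E.~Goles, F.~Fogelman-Souli\'e, and D.~Pellegrin, Decreasing energy functions as a tool for studying threshold networks, \emph{Discrete Appl. Math.} 12 (1985).

\bibitem{GO} E.~Goles and J.~Olivos, Comportement p\'eriodique des fonctions \`a seuil binaires et applications, \emph{Discrete Appl. Math.} 3 (1981).

\bibitem{HL} S.~Hensel and T.~Laux, A new varifold solution concept for mean curvature flow: Convergence of the Allen--Cahn equation and weak-strong uniqueness, arXiv:2109.04233.

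\bibitem{IPS} H.~Ishii, G.~E.~Pires, and P.~E.~Souganidis, Threshold dynamics type approximation schemes for propagating fronts, \emph{J. Math. Soc. Japan} 51 (1999).

\bibitem{LL} T.~Laux and J.~Lelmi, De Giorgi's inequality for the thresholding scheme with arbitrary mobilities and surface tensions, arXiv:2101.11663.

\bibitem{LO16} T.~Laux and F.~Otto, Convergence of the thresholding scheme for multi-phase mean-curvature flow, \emph{Calc. Var. Partial Differential Equations} 55 (2016).

\bibitem{LO20} T.~Laux and F.~Otto, Brakke's inequality for the thresholding scheme, \emph{Calc. Var. Partial Differential Equations} 59 (2020).

\bibitem{LT} T.~Laux and K.~Takasao, Convergence of a vector-valued Allen--Cahn system to Brakke's multiphase mean curvature flow, arXiv:2608.26842.

\bibitem{LM} G.~Lawlor and F.~Morgan, Paired calibrations applied to soap films, immiscible fluids, and surfaces or networks minimizing other norms, \emph{Pacific J. Math.} 166 (1994).

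\bibitem{LS} S.~Luckhaus and T.~Sturzenhecker, Implicit time discretization for the mean curvature flow equation, \emph{Calc. Var. Partial Differential Equations} 3 (1995).

\bibitem{MBO} B.~Merriman, J.~K.~Bence, and S.~J.~Osher, Motion of multiple junctions: a level set approach, \emph{J. Comput. Phys.} 112 (1994).

\bibitem{SE} T.~Salvador and S.~Esedo\u{g}lu, A simplified threshold dynamics algorithm for isotropic surface energies, \emph{J. Sci. Comput.} 79 (2019).

\bibitem{Savin} O.~Savin, Small perturbation solutions for elliptic equations, \emph{Comm. Partial Differential Equations} 32 (2007).

\end{thebibliography}

\end{document}
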